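\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\cQ}{\mathcal Q}

\title{On a portfolio's shortfall probability when the factor is hidden,\\ trading is costly and the model is unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We find the best exponential decay rate of the probability of falling short of a benchmark in a market driven by a stable Markov factor. The factor may be hidden, the prices may jump, and trading may be subject to convex constraints or to proportional costs. The rate is the least relative entropy of a stationary law under which growth-optimal investment misses the target. It is also the Legendre transform of the long-run value of power utility. This duality needs neither a Bellman equation nor differentiability, but it can fail if the observations are degenerate. The optimal rate is attained by a portfolio that makes no use of the model.
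\end{abstract}

\section{Introduction}

A fund manager who is judged against a benchmark has reason to make a long-run shortfall as unlikely as possible. Stutzer \cite{Stu} proposed to rank portfolios by the exponential decay rate of the shortfall probability. He related this criterion to power utility, with the risk aversion being determined by the target. The manager, however, does not see the economic factors that drive expected returns, does not know the equations they obey, and is not free to trade at will. This paper finds the best decay rate available in those circumstances.

Pham \cite{Pha03} proved that maximizing the probability of outperformance is dual to risk-sensitive control. The corresponding statement for the shortfall probability has been established one model at a time. Hata, Nagai and Sheu \cite{HNS} treat linear Gaussian models and Nagai \cite{Nag12} treats nonlinear diffusions. Puhalskii and Stutzer \cite{PS}, whose paper is our starting point, allow a general benchmark. They obtain a lower bound for all portfolios and show it to be tight under conditions on the solution of an ergodic Bellman equation, see also \cite{Puh}. In all of these papers the factor is observed, and trading is unconstrained and free of charge.

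For a hidden factor, the duality is known in the linear Gaussian case, Nagai \cite{Nag11}, and for a finite Markov chain, Watanabe \cite{Wat}. In both cases the filter is finite-dimensional. The usual method is to solve the ergodic Bellman equation and to differentiate in the risk parameter. Likewise, the abstract duality statement in Pham's survey \cite{Pha14} assumes that the risk-sensitive problem has optimal portfolios and a differentiable value. For a nonlinear hidden diffusion, the Bellman equation is posed on a space of measures, and we know of no duality result. Nor do we know of one under transaction costs, although the risk-sensitive problem itself has been studied there \cite{JS,PiS}.

Our main result, Theorem \ref{th:main}, proves the duality for a general Markov market that accommodates hidden factors, jumps, convex constraints and proportional costs. It also identifies the rate:
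\[
J_q=\inf\{h(Q):\ g(Q)\le q\}.
\]
Here $q$ is the target, $Q$ is a stationary law of the market, $h(Q)$ is its relative entropy per unit time, and $g(Q)$ is the best growth rate relative to the benchmark that the investor could achieve if $Q$ were true. The only hypothesis on the investor's information is an absolute continuity condition. We show by example that the duality can fail without it, even for a factor that is independent over time.

The formula has a second consequence: the optimal rate can be attained without knowing the model. In the setting of \cite{PS}, it suffices to use a ridge regression estimate of the growth-optimal portfolio.

The proofs use no filter and no dynamic programming. For the lower bound, we join independent long stretches of $Q$ by short bridges. The bridges have a bounded cost in likelihood and make all that the investor has learnt useless. The upper bound is a compactness argument for stationary laws.

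Several ingredients come from elsewhere. The formula for $J_q$ is analogous to the error exponent in source coding \cite{CK}. For memoryless sources on a finite alphabet, Merhav \cite{Mer} discusses strategies that optimize exponential moments without knowing the source. Growth-optimal investment under a stationary law is the subject of Algoet and Cover \cite{AC}, and dividing capital among many strategies goes back to Cover \cite{Cov} and Algoet \cite{Alg}. The compactness argument is in the tradition of \cite{DV,DE}.

Section \ref{sec:model} contains the model and the statements. Section \ref{sec:prelim} collects five lemmas, and Section \ref{sec:proofs} completes the proofs.

\section{A model description and main results}\label{sec:model}

There are $n$ risky securities and a safe security, which serves as the unit of account. The risky prices satisfy $dS^i_t=S^i_{t-}\,dR^i_t$, with $S^i_0>0$ and $\Delta R^i>-1$. The benchmark is $e^{y_t}$. The investor observes a c\`adl\`ag process $O$ in $\R^d$ with $O_0=0$. Its components include $R$, $y$ and the continuous part $[R]^c$ of the quadratic covariation of $R$. They may include other signals too.

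The factor takes values $X_0,X_1,\dots$ in a Polish space $\mathbb X$ at integer times. The investor sees only $\phi(X_j)$, where $\phi$ is a Borel map into a Euclidean space, possibly constant. The record of period $j$ is
\[
\xi_j=\bigl((O_{j-1+s}-O_{j-1})_{s\in[0,1]},\,X_j\bigr).
\]
We work on the space of sequences $(X_0,\xi_1,\xi_2,\dots)$, with $\cF_j=\sigma(X_0,\xi_1,\dots,\xi_j)$ and the shift $\tau(X_0,\xi_1,\dots)=(X_1,\xi_2,\dots)$. A model consists of the law $\mu$ of $X_0$ and a kernel $K$ such that, given $\cF_j$, the record $\xi_{j+1}$ has law $K(X_j,\cdot)$. We write $\bP_\nu$ or $\bP_x$ when the initial law is $\nu$ or $\delta_x$, and put $\bP=\bP_\mu$.

The investor's information $\cG_t$ is generated by $O_s$, $s\le t$, and $\phi(X_j)$, $j\le t$. The process $R$ is assumed to be a semimartingale for this filtration under $\bP$ and under every $\bP_x$. Trading is of one of two kinds.

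\begin{itemize}
\item[(T1)] \emph{Convex constraints.} A convex set $U\subset\R^n$ contains $0$, and $1+u^\top\Delta R>0$ for all $u\in U$. (For continuous prices, $U=\R^n$ is allowed.) A portfolio is a predictable $R$-integrable process $\pi$ of proportions with values in $U$. Its wealth satisfies $dZ^\pi_t=Z^\pi_{t-}\pi_t^\top dR_t$, $Z_0^\pi=1$. In this case we put $\varepsilon=0$.
\item[(T2)] \emph{Proportional costs at rate $\varepsilon\in(0,1)$, with no short sales or borrowing.} A portfolio $\pi$ consists of adapted, left-continuous, nonnegative holdings $\ell^0,\dots,\ell^n$ of finite variation, starting from $(1,0,\dots,0)$, such that $d\ell^0_t\le-\sum_{i\ge1}S^i_t(d\ell^i_t+\varepsilon|d\ell^i_t|)$. Its wealth is $Z^\pi_t=\ell^0_t+\sum_{i\ge1}\ell^i_tS^i_t$.
\end{itemize}
Let
\[
L^\pi_t=\frac1t\,(\ln Z^\pi_t-y_t).
\]
Given $q\in\R$, the aim is to make $\bP(L^\pi_t\le q)$ decay as fast as possible.

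We need a countable class of portfolios that are defined path by path. The \emph{data} at a dyadic time $s$ are the coordinates of $\phi(X_j)$, $j\le s$, and of the increments of $O$ over the intervals $[i2^{-j},(i+1)2^{-j}]\subset[0,s]$, where $i,j\in\mathbb Z_+$. Let $\cA_s$ be the algebra generated by the events that a datum does not exceed a rational number. It is countable and generates $\cG_s$.

Under (T1), an \emph{action} is a vector of proportions in $U$, to be maintained until the next action. Under (T2), an action consists in selling a specified fraction of each risky holding and then spending specified fractions of the safe holding on the risky securities. Fix a countable dense set $U_0$ of actions that contains the zero action. Under (T2), take the actions with rational fractions.

A \emph{rule} of length $N\in\mathbb N$ has a mesh $2^{-j}$. At each multiple $s\in[0,N)$ of the mesh it takes one of finitely many actions from $U_0$, each on an event from $\cA_s$. The set $\cR_N$ of such rules is countable. The wealth $Z^\rho_N$ of $\rho\in\cR_N$ is a Borel function of $(\phi(X_0),\xi_1,\dots,\xi_N)$ that does not depend on the model. Under (T1), it is given by the Dol\'eans formula.

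Let $y^*=\sup_{s\le1}|y_s|$. Our hypotheses are as follows.
\begin{itemize}
\item[(C1)] The laws $\bP_x(X_1\in\cdot)$, $x\in\mathbb X$, are mutually absolutely continuous, and $\bP_x(X_1\in B)$ is continuous in $x$ for every Borel set $B$.
\item[(C2)] There exist Borel functions $V,\psi:\mathbb X\to\R_+$ and $\chi:\R_+\to\R_+$ and a constant $C$ such that $\int e^V d\mu<\infty$, the sets $\{\psi\le r\}$ are relatively compact, $\chi(r)/r\to\infty$ as $r\to\infty$, and
\[
\bE_x\exp\bigl(V(X_1)+\chi(y^*)\bigr)\le\exp\bigl(V(x)-\psi(x)+C\bigr),\qquad x\in\mathbb X.
\]
\item[(C3)] For every $x$, $\ \eta(x,c):=\sup_{\rho\in\cR_1}\bP_x(Z^\rho_1>c)\to0$ as $c\to\infty$.
\item[(C4)] If $\phi(x)=\phi(\tilde x)$, then $K(x,\cdot)$ and $K(\tilde x,\cdot)$ are mutually absolutely continuous.
\end{itemize}
Condition (C2) is a stability condition on the factor and the benchmark. It asks nothing of the risky prices. Condition (C3) excludes unbounded profits in one period, and it is automatic without short sales and borrowing. Condition (C4) says that the record of one period cannot rule out a state which agrees with the visible part of the true one. It is void if the factor is observed.

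Let $Q$ be a $\tau$-invariant probability and let $\nu$ be the law of $X_0$ under $Q$. With $D(\cdot\|\cdot)$ denoting relative entropy, put
\[
h_N(Q)=D\bigl(Q|_{\cF_N}\,\big\|\,\bP_\nu|_{\cF_N}\bigr),\qquad h(Q)=\sup_N\frac{h_N(Q)}N .
\]
Let $\cQ$ be the set of those $Q$ with $h(Q)<\infty$ and $\bE_Qy^*<\infty$. For $Q\in\cQ$, put
\[
G_N(Q)=\sup_{\rho\in\cR_N}\bE_Q\ln^+Z^\rho_N,\qquad
g(Q)=\limsup_{N\to\infty}\frac{G_N(Q)}N-\bE_Qy_1 .
\]
Thus $g(Q)\in(-\infty,\infty]$ is the optimal growth rate relative to the benchmark under $Q$, for the given information and trading restrictions. (The positive part is harmless, since half of the capital can be kept safe.) Finally, let
\begin{equation}\label{eq:defs}
J_q=\inf_{Q\in\cQ:\,g(Q)\le q}h(Q),\qquad
F(\lambda)=\sup_{Q\in\cQ}\bigl(-\lambda g(Q)-h(Q)\bigr),\qquad
q_0=\inf_{Q\in\cQ}g(Q),
\end{equation}
where $\lambda>0$ and $\inf\emptyset=\infty$. Note that $J_q$ is finite for $q>q_0$ and infinite for $q<q_0$.

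\begin{theorem}\label{th:main}
Assume (C1)--(C4) and either (T1) or (T2). For every $\lambda>0$,
\begin{equation}\label{eq:util}
\lim_{t\to\infty}\frac1t\ln\inf_\pi\bE e^{-\lambda tL^\pi_t}=F(\lambda)<\infty .
\end{equation}
For every real $q\ne q_0$,
\begin{equation}\label{eq:rate}
\lim_{t\to\infty}\frac1t\ln\inf_\pi\bP(L^\pi_t<q)=\lim_{t\to\infty}\frac1t\ln\inf_\pi\bP(L^\pi_t\le q)=-J_q
\end{equation}
and
\begin{equation}\label{eq:dual}
J_q=\sup_{\lambda>0}\bigl(-\lambda q-F(\lambda)\bigr).
\end{equation}
\end{theorem}

Informally, the market imitates $Q$ up to time $t$ with probability about $e^{-th(Q)}$, and then no portfolio can be relied on to grow faster than $g(Q)$. A portfolio should therefore be optimal if it grows at rate $g(Q)$ whichever $Q$ is being imitated.

This suggests the following portfolio $\hat\pi$. Enumerate by $j=1,2,\dots$ the triples $(N,\rho,s)$ with $\rho\in\cR_N$ and $s\in\{0,\dots,N-1\}$. Give capital $2^{-j}$ to the $j$th of a sequence of funds. The fund holds the safe security until the first integer time after $j$ that equals $s$ modulo $N$, and then works in cycles of length $N$. In each cycle it keeps half of its capital safe, applies $\rho$ to the other half using the data of that cycle, and liquidates at the end. Let $\hat\pi$ be the aggregate of the funds. Only finitely many funds have traded by any given time, so $\hat\pi$ is a portfolio by convexity.

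\begin{theorem}\label{th:univ}
In every model that satisfies (C1)--(C4), for all $\lambda>0$ and $q\neq q_0$,
\[
\lim_{t\to\infty}\frac1t\ln\bE e^{-\lambda tL^{\hat\pi}_t}=F(\lambda),\qquad
\lim_{t\to\infty}\frac1t\ln\bP(L^{\hat\pi}_t\le q)=-J_q .
\]
\end{theorem}

\begin{remark}
The portfolios in \eqref{eq:rate} may be tailored to $K$, $\mu$, $q$ and $t$. The definition of $\hat\pi$ involves none of these, nor the space $\mathbb X$. Hence, for any family of models to which the theorem applies, the best decay rate that can be guaranteed over the family is the infimum of the individual optimal rates.
\end{remark}

Condition (C4) resembles the nondegeneracy conditions of filter stability theory \cite{Kai,vH}. It cannot be dropped.

\begin{proposition}\label{pr:counter}
There is a model satisfying (T1) and (C1)--(C3), with i.i.d.\ factor values and bounded returns, in which the optimal decay rate is not given by a convex function of $q$, even if one value of $q$ is excepted. In particular, the rate is not a Legendre transform.
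\end{proposition}

We now turn to the model of \cite{PS}. In our units it reads
\begin{equation}\label{eq:diff}
\begin{gathered}
dX_t=\theta(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad dR_t=(a-r\mathbf 1)(X_t)\,dt+b(X_t)\,dW_t,\\
dy_t=\bigl(\alpha-r-\tfrac12|\beta|^2\bigr)(X_t)\,dt+\beta(X_t)^\top dW_t,
\end{gathered}
\end{equation}
where $X_t\in\R^l$ and $W$ is a multidimensional Wiener process. We adopt the hypotheses of \cite{PS} for a stable factor.
\begin{itemize}
\item[(D)] The functions $\theta,\sigma,a,r,b,\alpha,\beta$ have bounded continuous derivatives, and $\sigma\sigma^\top$ is twice continuously differentiable. The matrix $\Sigma$ obtained by stacking $\sigma$, $b$ and $\beta^\top$ is bounded, and $\Sigma\Sigma^\top$ is uniformly positive definite. For some positive definite symmetric matrix $\Psi$, $\limsup_{|x|\to\infty}\theta(x)^\top\Psi x/|x|^2<0$. For some $\gamma>0$, $\bE e^{\gamma|X_0|^2}<\infty$.
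\end{itemize}
On taking Schur complements, the requirement on $\Sigma\Sigma^\top$ is seen to be the nondegeneracy of $bb^\top$ together with condition (N) of \cite{PS}. Let $\mathcal L$ be the generator of $X$. With all coefficients evaluated at $x$, let
\begin{align*}
H(x;\lambda,f,u)={}&-\lambda\Bigl(u^\top(a-r\mathbf 1)-\tfrac12|b^\top u|^2+r-\alpha+\tfrac12|\beta|^2\Bigr)\\
&+\tfrac12\bigl|\sigma^\top\nabla f-\lambda(b^\top u-\beta)\bigr|^2+\mathcal Lf
\end{align*}
and
\begin{equation}\label{eq:Js}
J^{\rm s}_q=\sup_{\lambda\ge0}\Bigl(-\lambda q-\sup_\nu\inf_f\int\min_{u\in\R^n}H(x;\lambda,f,u)\,\nu(dx)\Bigr).
\end{equation}
Here $\nu$ ranges over the probabilities with finite second moment and $f$ over the compactly supported $C^2$-functions. Puhalskii and Stutzer \cite[Theorem 2.1 and Section 3]{PS} prove that under (D), for every $q$, the quantity $J_q^{\rm s}$ is finite and
\begin{equation}\label{eq:PS}
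\liminf_{t\to\infty}\frac1t\ln\bP(L^\pi_t<q)\ge-J^{\rm s}_q
\end{equation}
for every fully informed, unconstrained portfolio without costs. We use this result only for the last assertion of Theorem \ref{th:diff} and, through it, in Theorem \ref{th:ridge}.

\begin{theorem}\label{th:diff}
Assume (D) and one of the following.
\begin{itemize}
\item[(a)] The factor splits as $X=(X',X'')$, where either part may be absent. The functions $b$, $\beta$ and the rows of $\sigma$ that drive $X'$ depend on $x'$ only. The investor observes $X'$, $R$ and $y$ continuously and trades as in (T1) or (T2).
\item[(b)] The whole factor is hidden. The investor observes the prices and the benchmark at integer times only. Trading takes place at those times, as in (T1) with no short sales or borrowing, or as in (T2).
\end{itemize}
Then (C1)--(C4) hold. Moreover, $q_0=-\infty$ and $J_q\le J^{\rm s}_q$, so Theorems \ref{th:main} and \ref{th:univ} apply to every $q\in\R$.
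\end{theorem}

In case (b), the prices and the benchmark are understood to be frozen between integer times. This case covers hidden stochastic volatility.

When the factor is observed and trading is unrestricted, a simpler portfolio is optimal. Let $e_1,e_2,\dots:\R^l\to\R^n$ be continuous functions of compact support with $|e_j|\le2^{-j}$. Suppose that their span is uniformly dense in the continuous functions vanishing at infinity. For a square summable sequence $w$, let $\mathsf e(x)w=\sum_jw_je_j(x)$. Define
\begin{equation}\label{eq:ridge}
A_t=I+\int_0^t\mathsf e(X_s)^\top d[R]_s\,\mathsf e(X_s),\qquad B_t=\int_0^t\mathsf e(X_s)^\top dR_s,\qquad \tilde\pi_t=\mathsf e(X_t)A_t^{-1}B_t .
\end{equation}
This is the ridge regression estimate of the growth-optimal proportions $(bb^\top)^{-1}(a-r\mathbf 1)$ at $X_t$.

\begin{theorem}\label{th:ridge}
Assume (D) and case (a) with $X'=X$, under (T1) with $U=\R^n$. Then, for every $q\in\R$,
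\[
\lim_{t\to\infty}\frac1t\ln\bP(L^{\tilde\pi}_t\le q)=-J_q=-J^{\rm s}_q .
\]
\end{theorem}

Thus \eqref{eq:defs} extends the rate of \cite{PS}, and that rate is attained without knowing the coefficients or even observing the benchmark.

Our results do not contain all of the earlier ones. The stability conditions of \cite{HNS,Nag12}, and the one for the lower bound in \cite{PS}, allow certain unstable factors, whereas (C2) does not. Also, $\hat\pi$ and $\tilde\pi$ are not stationary, and we make no claim about the stationary portfolios of those papers.

\section{Technical preliminaries}\label{sec:prelim}

Conditions (C1)--(C4) are in force in the first four lemmas. The letter $C$ denotes constants that may change from line to line. We put $c_0=\ln(2/(1-\varepsilon))$ and $C_0=2(n+1)$.

\begin{lemma}\label{le:approx}
For every portfolio $\pi$, $N\in\mathbb N$ and $\delta>0$, there is $\rho\in\cR_N$ with $\bP(Z^\rho_N<Z^\pi_N/2)<\delta$.
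\end{lemma}
\begin{proof}
Consider (T1). We use dominated convergence for stochastic integrals and the continuity of the stochastic exponential in the semimartingale topology \cite[Chapters IV and V]{Pro}. It suffices to approximate $\int\pi^\top dR$ in that topology on $[0,N]$.

Replacing $\pi$ with $\pi\mathbf 1_{\{|\pi|\le c\}}$ and then approximating pointwise and boundedly, we may assume that $\pi$ takes finitely many values, all in $U_0$. The finite unions of the sets $(s,s']\times B$, with dyadic $s<s'$ and $B\in\cA_s$, form an algebra that generates the predictable $\sigma$-algebra on $(0,N]$. Consider the predictable sets $\Gamma$ such that $\int\mathbf 1_{\Gamma\triangle\Gamma_j}dR\to0$ for some $\Gamma_j$ in this algebra. They form a monotone class, so every predictable set is of this kind. Approximating the level sets of $\pi$ in this way gives the required rules.

Consider (T2), with holdings $\ell^i$. Call the multiples of $2^{-j}$ dates, and let $s^+$ be the first date strictly after $s$. Since the prices are right-continuous and locally bounded,
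\[
\delta_j=\sum_{i\ge1}\int_{[0,N)}|S^i_{s^+}-S^i_s|\,|d\ell^i_s|\to0\quad\text{a.s.}
\]
At each date $s\le N$, reset the risky holdings to $\frac34\ell^i_s$. The self-financing inequality shows that the safe holding after this trade is at least $\frac14+\frac34\ell^0_s-\frac32\delta_j$. Stop trading if a trade would make it negative. On $\{\delta_j\le1/6\}$ this never happens, and the wealth at time $N$ is at least $\frac34Z^\pi_N$. The trade at $N$ can be omitted, since trading does not increase wealth.

Each trade is a $\cG_s$-measurable action, and the terminal wealth is a positive continuous function of the finitely many actions. It remains to approximate the actions in probability by $U_0$-valued $\cA_s$-simple functions.
\end{proof}

\begin{lemma}\label{le:restart}
Let $\rho\in\cR_T$, and let $j\ge0$ and $N\ge1$ be integers with $j+N\le T$. There is an $\cF_j$-measurable random element $\rho'$ of $\cR_N$, taking finitely many values, all with the mesh of $\rho$, such that
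\[
Z^\rho_{j+N}(\omega)\le C_0\,Z^\rho_j(\omega)\,Z_N^{\rho'(\omega)}(\tau^j\omega).
\]
\end{lemma}
\begin{proof}
An event in $\cA_{j+s}$ is a finite union of events $B\cap\tau^{-j}B'$ with $B\in\cA_j$ and $B'\in\cA_s$. So there is a finite partition into events from $\cA_j$ on each of which the actions of $\rho$ during $[j,j+N)$ are those of a shifted rule. Under (T1), this gives equality without the factor $C_0$.

Under (T2), replace the first action of the shifted rule with spending the fraction $1/(n+1)$ on each risky security. From unit capital this puts a value of at least $1/C_0$ in each of the $n+1$ securities. After its action at time $j$, the rule $\rho$ has a value of at most $Z^\rho_j$ in each. Later actions and price moves act on the vector of values linearly and monotonically.
\end{proof}

For a bounded $\cF_N$-measurable function $f$, write $\hat f=f-\ln\bE_{X_0}e^f$. Then
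\begin{equation}\label{eq:var}
h_N(Q)=\sup_f\bE_Q\hat f .
\end{equation}
Indeed, $\bE_\nu e^{\hat f}=1$, and $\bE_Q\hat f\ge\bE_Qf-\ln\bE_\nu e^f$ by Jensen's inequality, so \eqref{eq:var} follows from the Donsker--Varadhan formula for relative entropy. In particular, $h$ is convex, and so is the set $\cQ$. The function $g$ is convex by its definition.

Iterating (C2) gives
\begin{equation}\label{eq:lyap}
\bE\exp\sum_{i=0}^{N-1}\bigl(\psi(X_i)+\chi(y^*\circ\tau^i)\bigr)\le e^{CN},\qquad N\ge1 .
\end{equation}

\begin{lemma}\label{le:compact}
Let $t_j\to\infty$, and let $\bP^j$ be probabilities with $D(\bP^j\|\bP)/t_j\to\kappa<\infty$. Put $N_j=\lceil t_j\rceil$ and $Q_j=N_j^{-1}\sum_{i<N_j}\bP^j\circ\tau^{-i}$. Then there is $Q\in\cQ$ with $h(Q)\le\kappa$ such that, along a subsequence, $Q_j(B)\to Q(B)$ for all $B\in\bigcup_N\cF_N$ and $\bE^jy_{t_j}/t_j\to\bE_Qy_1$.
\end{lemma}
\begin{proof}
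We use the inequality $\bE^j\Theta\le D(\bP^j\|\bP)+\ln\bE e^\Theta$. With \eqref{eq:lyap}, it gives
\begin{equation}\label{eq:tight}
\sup_j\bE_{Q_j}\bigl(\psi(X_0)+\chi(y^*)\bigr)<\infty .
\end{equation}
Next, let $f$ be bounded and $\cF_N$-measurable, and let $\Theta$ be the sum of $\hat f\circ\tau^i$ over the $i<N_j$ in one residue class modulo $N$. By the Markov property, $\bE e^\Theta=1$. Summing over the classes yields
\begin{equation}\label{eq:test}
\bE_{Q_j}\hat f\le N\kappa_j,\qquad\text{where }\kappa_j=D(\bP^j\|\bP)/N_j\to\kappa .
\end{equation}
Let $B\in\cF_N$ and $c\ge1$. Apply \eqref{eq:test}, with $N+1$ in place of $N$, to $f=c\mathbf 1_{\tau^{-1}B}$. Since $\ln\bE_xe^f\le\min(c,e^c\bP_x(\tau^{-1}B))$,
\[
Q_j(\tau^{-1}B)\le\frac{(N+1)\kappa_j}c+Q_j\bigl(\psi(X_0)>r\bigr)+e^c\sup_{\psi(x)\le r}\bP_x(\tau^{-1}B).
\]
The first two terms are small, uniformly in $j$, for large $c$ and $r$. By (C1), $\bP_x(\tau^{-1}B)=\bE_x\bP_{X_1}(B)$ is continuous in $x$. By Dini's theorem, the last term tends to zero as $B\downarrow\emptyset$.

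So the measures $Q_j\circ\tau^{-1}$ are uniformly countably additive on each $\cF_N$. Choose a subsequence along which they converge on a countable generating algebra of each $\cF_N$. By the monotone class theorem they converge on all of $\cF_N$, and the limits are consistent probabilities. Let $Q$ be their Kolmogorov extension. As $|Q_j(B)-Q_j(\tau^{-1}B)|\le1/N_j$, we have $Q_j(B)\to Q(B)$, and $Q$ is invariant. By \eqref{eq:test} and \eqref{eq:var}, $h(Q)\le\kappa$.

By \eqref{eq:tight}, $y^*$ is uniformly integrable under the $Q_j$. Hence $\bE_Qy^*<\infty$ and $\bE^jy_{N_j}/N_j=\bE_{Q_j}y_1\to\bE_Qy_1$. Finally, for every $c>0$,
\[
\bE^j|y_{N_j}-y_{t_j}|\le2\,\bE^j\bigl(y^*\circ\tau^{N_j-1}\bigr)\le2c+2N_j\,\bE_{Q_j}\bigl(y^*\mathbf 1_{\{y^*>c\}}\bigr),
\]
so the left side is $o(t_j)$.
\end{proof}

For $Q\in\cQ$, let $\Lambda_N=dQ/d\bP_\nu$ on $\cF_N$. We have $\bE_x\Lambda_N=1$ for $\nu$-almost all $x$, and we set $\Lambda_N=0$ for the remaining initial states.

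\begin{lemma}\label{le:lln}
Let $Q\in\cQ$, $\delta>0$ and $p>0$. There exist $m,M\in\mathbb N$ such that, for all large multiples $N$ of $M$, independent paths $\omega^1,\dots,\omega^m$ with law $Q$ satisfy
\begin{equation}\label{eq:lln}
\sum_{i=1}^m\ln\Lambda_N(\omega^i)\le mN(h(Q)+\delta),\qquad\sum_{i=1}^my_N(\omega^i)\ge mN(\bE_Qy_1-\delta)
\end{equation}
with probability at least $1-p$.
\end{lemma}
\begin{proof}
Let $\delta'=p\delta/6$ and choose $M$ with $h_M(Q)/M>h(Q)-\delta'$. For $N=jM$, put
\[
\Delta=\ln\Lambda_N-\sum_{i<j}\ln\Lambda_M\circ\tau^{iM}.
\]
Then $\bE_Q\Delta\le N\delta'$ and $\bE_Qe^{-\Delta}\le\bE_\nu\prod_{i<j}\Lambda_M\circ\tau^{iM}\le1$. Therefore $\bE_Q|\Delta|\le N\delta'+2$.

By the mean ergodic theorem, there are integrable variables $\bar h$ and $\bar y$, with $\bE_Q\bar h\le h(Q)$ and $\bE_Q\bar y=\bE_Qy_1$, such that
\[
\bE_Q|N^{-1}\ln\Lambda_N-\bar h|\le2\delta'\quad\text{and}\quad\bE_Q|N^{-1}y_N-\bar y|\le2\delta'
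\]
for all large $j$. Choose $m$ so that the averages of $m$ independent copies of $\bar h$ and of $\bar y$ are within $\delta'$ of their means in $L^1$. By Markov's inequality, each inequality in \eqref{eq:lln} fails with probability at most $3\delta'/\delta=p/2$.
\end{proof}

The last lemma uses coupling by a change of measure, as in Wang \cite{Wan}.

\begin{lemma}\label{le:couple}
Let $\zeta=(\zeta',\zeta'')$ solve $d\zeta_t=k(\zeta_t)\,dt+\Sigma(\zeta_t)\,dW_t$, where $k$ and $\Sigma$ are Lipschitz, $\Sigma$ is bounded and $\Sigma\Sigma^\top$ is uniformly positive definite. Suppose that the rows of $\Sigma$ that drive $\zeta'$ depend on $\zeta'$ only. (The part $\zeta'$ may be absent.) Let $\Pi_z$ be the law of $((\zeta'_t)_{t\le1},\zeta_1'')$ when $\zeta_0=z$. If $z'=\tilde z'$, then $D(\Pi_z\|\Pi_{\tilde z})\le C|z-\tilde z|^2$.
\end{lemma}
\begin{proof}
Let $\zeta_0=z$. On $[0,1)$, define $\tilde\zeta=(\zeta',\tilde\zeta'')$ by $\tilde\zeta_0=\tilde z$ and
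\[
d\tilde\zeta''_t=k''(\tilde\zeta_t)\,dt+\Sigma''(\tilde\zeta_t)\,dW_t+\frac{\Delta_t}{1-t}\,dt,\qquad\Delta=\zeta''-\tilde\zeta''.
\]
It\^o's formula gives $\frac d{dt}\bE|\Delta_t|^2\le\bigl(C-\frac2{1-t}\bigr)\bE|\Delta_t|^2$, so $\bE|\Delta_t|^2\le C(1-t)^2|z-\tilde z|^2$. The drift and diffusion coefficients of $\Delta$ are thus square integrable on $[0,1)$, and $\Delta$ extends continuously with $\Delta_1=0$.

The process $\tilde\zeta$ solves the original equation with the additional drift
\[
\bigl(k'(\zeta_t)-k'(\tilde\zeta_t),\ \Delta_t/(1-t)\bigr).
\]
By nondegeneracy, this drift equals $\Sigma(\tilde\zeta_t)v_t$ for an adapted $v$ with $|v_t|\le C|\Delta_t|/(1-t)$. By Girsanov's theorem, with localization, and uniqueness in law, the law of $\tilde\zeta$ has relative entropy at most $\frac12\bE\int_0^1|v_t|^2dt\le C|z-\tilde z|^2$ with respect to the law of the solution started at $\tilde z$. It remains to note that $((\zeta'_t)_{t\le1},\tilde\zeta''_1)$ has law $\Pi_z$.
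\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:univ}]
We establish two bounds. The first is that, if $Q\in\cQ$ and $g(Q)<q$, then
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\frac1t\ln\inf_\pi\bP(L^\pi_t<q)\ge-h(Q).
\end{equation}
The second is that, for $\lambda>0$,
\begin{equation}\label{eq:upper}
\limsup_{t\to\infty}\frac1t\ln\bE e^{-\lambda tL^{\hat\pi}_t}\le F(\lambda).
\end{equation}

\medskip\noindent\textbf{Proof of \eqref{eq:lower}.}
Let $g_0=g(Q)+\bE_Qy_1\in[0,\infty)$. Take $\delta>0$ with $g(Q)+3\delta<q$, and define $p$ by $3p=\delta/(g_0+2\delta)$. Fix $m$ and $M$ as in Lemma \ref{le:lln}. Given a large $t$, let $N$ be the least multiple of $M$ with $T:=m(N+1)\ge t$. Then $T-t\le mM\le N$ and $G_N(Q)\le N(g_0+\delta)$.

A portfolio can be liquidated at time $t$ and kept safe until $T$, at the loss of at most the fraction $\varepsilon$ of its wealth. By Lemma \ref{le:approx}, therefore,
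\begin{equation}\label{eq:reduce}
\inf_\pi\bP(L^\pi_t<q)\ge\inf_{\rho\in\cR_T}\bP\bigl(\ln Z^\rho_T-y_t<qt-c_0\bigr).
\end{equation}
Fix $\rho\in\cR_T$. The estimates below are uniform in $\rho$ and $t$.

\emph{Step 1: the change of measure.}
Let $\nu$ be the law of $X_0$ under $Q$, let $\bar\nu=\nu\circ\phi^{-1}$, and let $\nu_z$ be the conditional law of $X_0$ given $\phi(X_0)=z$. Since $\nu$ is also the law of $X_1$ under $Q$, and $h_1(Q)<\infty$, condition (C1) gives $\nu\ll\bP_x(X_1\in\cdot)$ for every $x$. Let $\Phi(x,\cdot)$ be the density of $\bar\nu$ with respect to $\bP_x(\phi(X_1)\in\cdot)$. Here and below we take jointly measurable versions of densities.

Put $s_i=(i-1)(N+1)+1$. We construct a law $Q^*$ for the path up to time $T$ together with auxiliary states $x^1,\dots,x^m$. Draw $X_0$ from $\mu$. Then, for $i=1,\dots,m$, do the following.
\begin{enumerate}
\item Draw the \emph{bridge} $\xi_{s_i}$ from the law $\Phi(X_{s_i-1},\phi(X_{s_i}))\,K(X_{s_i-1},d\xi_{s_i})$.
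\item Draw $x^i$ from $\nu_{\phi(X_{s_i})}$.
\item Draw $(\xi_{s_i+1},\dots,\xi_{s_i+N})$ from the law of $(\xi_1,\dots,\xi_N)$ under $Q(\cdot\,|\,X_0=x^i)$.
\end{enumerate}
Thus the path continues as if its state were $x^i$ rather than $X_{s_i}$. Whatever precedes the bridge, $\phi(X_{s_i})$ has law $\bar\nu$. Hence $\phi(x^i)=\phi(X_{s_i})$ a.s., and the \emph{blocks}
\[
\omega^i=(x^i,\xi_{s_i+1},\dots,\xi_{s_i+N})
\]
are independent with law $Q|_{\cF_N}$. Given $\cF_{s_i}$, the block $\omega^i$ has law $Q(\cdot\,|\,\phi(X_0)=z)$ with $z=\phi(X_{s_i})$.

Let $\bP^*$ be the law under which the path has law $\bP$, and the $x^i$ are drawn as above but have no effect on the path. By (C4), $K(x^i,\cdot)\ll K(X_{s_i},\cdot)$. So $Q^*\ll\bP^*$, and
\begin{equation}\label{eq:density}
\frac{dQ^*}{d\bP^*}=\prod_{i=1}^m\Phi_i\,\Phi_i'\,\Lambda_N(\omega^i),\qquad
\Phi_i=\Phi(X_{s_i-1},\phi(X_{s_i})),\quad
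\Phi'_i=\frac{dK(x^i,\cdot)}{dK(X_{s_i},\cdot)}(\xi_{s_i+1}).
\end{equation}

\emph{Step 2: growth during the blocks.}
Apply Lemma \ref{le:restart} to each bridge and each block. A rule depends on the initial state only through $\phi$, so $Q^*$-a.s.
\begin{equation}\label{eq:split}
Z^\rho_T\le C_0^{2m}\prod_{i=1}^m\Gamma_i\,Z_N^{\rho_i}(\omega^i).
\end{equation}
Here $\Gamma_i$ is the wealth produced over the $i$th bridge by an $\cF_{s_i-1}$-measurable element of $\cR_1$. The rule $\rho_i$ is $\cF_{s_i}$-measurable and takes values in a finite set $\cR'\subset\cR_N$ of rules with a common mesh.

Conditioning on $\cF_{s_i}$ gives
\[
\bE_{Q^*}\ln^+Z_N^{\rho_i}(\omega^i)\le\int\max_{\rho'\in\cR'}\bE_Q\bigl(\ln^+Z_N^{\rho'}\,\big|\,\phi(X_0)=z\bigr)\,\bar\nu(dz)\le G_N(Q).
\]
To see the second inequality, partition the values of $z$ according to the maximizing $\rho'$. Approximate this partition in $\bar\nu$-measure by partitions whose cells define events from $\cA_0$. Choosing a member of $\cR'$ according to such a partition is again a rule. The variables $\ln^+Z^{\rho'}_N$ are $Q$-integrable, so we can pass to the limit.

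By Markov's inequality, the event
\begin{equation}\label{eq:growth}
\sum_{i=1}^m\ln^+Z_N^{\rho_i}(\omega^i)\le mN(g_0+2\delta)
\end{equation}
has $Q^*$-probability at least $1-(g_0+\delta)/(g_0+2\delta)=3p$.

\emph{Step 3: the bridges.}
Under $Q^*$, the state $X_{s_i-1}$ has law $\mu$ for $i=1$ and law $\nu$ for $i>1$. So the law of $(X_{s_i-1},\xi_{s_i},x^i,\xi_{s_i+1})$ does not depend on $t$ or $\rho$. Neither do the laws of $\Phi_i$, $\Phi_i'$ and $y_{s_i}-y_{s_i-1}$. For $c,c'>0$,
\[
Q^*(\Gamma_i>c)\le Q^*(\Phi_i>c')+c'\,\bE_{Q^*}\eta(X_{s_i-1},c).
\]
By (C3) and dominated convergence, the $\Gamma_i$ are bounded in probability, uniformly in $t$ and $\rho$. The same is true of $|y_T-y_t|$, which is at most twice a sum of $mM$ variables distributed as $y^*$ is under $Q$.

Since $m$ is fixed, there is a constant that bounds all of
\[
\Phi_i,\quad\Phi'_i,\quad\Gamma_i,\quad|y_{s_i}-y_{s_i-1}|\quad(1\le i\le m)\quad\text{and}\quad|y_T-y_t|
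\]
with $Q^*$-probability at least $1-p$. Let $B$ be the event on which these bounds, \eqref{eq:lln} and \eqref{eq:growth} all hold. Then $Q^*(B)\ge p$. By \eqref{eq:split} and \eqref{eq:density}, on $B$,
\[
\ln Z^\rho_T-y_t\le mN(g(Q)+3\delta)+C,\qquad\ln\frac{dQ^*}{d\bP^*}\le mN(h(Q)+\delta)+C .
\]
As $|mN-t|$ is bounded, the first bound is less than $qt-c_0$ for large $t$. Hence
\[
\bP\bigl(\ln Z^\rho_T-y_t<qt-c_0\bigr)\ge p\,e^{-mN(h(Q)+\delta)-C}.
\]
Together with \eqref{eq:reduce}, and on letting $\delta\downarrow0$, this proves \eqref{eq:lower}.

\medskip\noindent\textbf{Proof of \eqref{eq:upper}.}
One of the funds never trades, so $Z^{\hat\pi}_t$ is bounded below by a positive constant. Since $\lambda r\le\chi(r)+C$, it follows from \eqref{eq:lyap} that
\begin{equation}\label{eq:moment}
\bE e^{-\lambda tL^{\hat\pi}_t}\le e^{C(\lambda)t},\qquad t\ge1,\ \lambda>0 .
\end{equation}

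Fix $\rho\in\cR_N$ and $c>0$, and let $f=c\wedge\ln^+Z^\rho_N$. A cycle of the fund $(N,\rho,s)$ that starts at time $i$ multiplies its capital by at least
\[
\tfrac12+\tfrac12(1-\varepsilon)Z^\rho_N\circ\tau^i\ge\exp(f\circ\tau^i-c_0).
\]
Within a cycle, the fund retains at least half of its capital. The wealth of $\hat\pi$ is at least that of each fund. Taking logarithms and averaging over $s=0,\dots,N-1$, we obtain
\begin{equation}\label{eq:regret}
\ln Z^{\hat\pi}_t\ge\frac1N\sum_{i<\lceil t\rceil}\bigl(f\circ\tau^i-c_0\bigr)-C(\rho,c).
\end{equation}
The constant absorbs the initial capitals and the boundedly many indices $i$ that do not start a completed cycle.

Let $t_j\to\infty$ be a sequence along which the upper limit in \eqref{eq:upper} is attained. We may assume that this limit is not $-\infty$, and then it is finite by \eqref{eq:moment}. Let $\bP^j$ be the probability whose density with respect to $\bP$ is proportional to $\exp(-\lambda t_jL^{\hat\pi}_{t_j})$. By Jensen's inequality and \eqref{eq:moment} for $2\lambda$,
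\[
D(\bP^j\|\bP)\le\ln\bE\,(d\bP^j/d\bP)^2=O(t_j).
\]
Pass to a subsequence with $D(\bP^j\|\bP)/t_j\to\kappa$, and take $Q$ and a further subsequence from Lemma \ref{le:compact}. By \eqref{eq:regret},
\[
\liminf_j\bE^jL^{\hat\pi}_{t_j}\ge\frac{\bE_Qf-c_0}N-\bE_Qy_1 .
\]
Let $c\to\infty$, take the supremum over $\rho\in\cR_N$, and let $N\to\infty$. This gives $\liminf_j\bE^jL^{\hat\pi}_{t_j}\ge g(Q)$. Now
\[
\frac1{t_j}\ln\bE\exp\bigl(-\lambda t_jL^{\hat\pi}_{t_j}\bigr)=-\lambda\,\bE^jL^{\hat\pi}_{t_j}-\frac{D(\bP^j\|\bP)}{t_j},
\]
so the limit of the left side is at most $-\lambda g(Q)-h(Q)\le F(\lambda)$.

\medskip\noindent\textbf{Conclusion.}
We have $\bE e^{-\lambda tL^\pi_t}\ge e^{-\lambda qt}\bP(L^\pi_t<q)$. Apply \eqref{eq:lower}, let $q\downarrow g(Q)$ and optimize over the $Q$ with $g(Q)<\infty$. The lower limit in \eqref{eq:util} is thus at least $F(\lambda)$. With \eqref{eq:upper} and \eqref{eq:moment}, this proves \eqref{eq:util} and the first limit in Theorem \ref{th:univ}.

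The inequality $\ge$ in \eqref{eq:dual} is immediate from \eqref{eq:defs}. If $q<q_0$, then both sides are infinite, because $F(\lambda)\le-\lambda q_0$. Let $q>q_0$. Since $h$ and $g$ are convex, $J$ is convex. It is also nonincreasing, and finite near $q$. So it is continuous at $q$ and has a subgradient $-\lambda_0\le0$ there. Whenever $g(Q)<\infty$,
\[
h(Q)\ge J_{g(Q)}\ge J_q-\lambda_0\bigl(g(Q)-q\bigr).
\]
If $\lambda_0>0$, this says that $-\lambda_0q-F(\lambda_0)\ge J_q$. If $\lambda_0=0$, it gives $F(\lambda)\le\lambda F(1)-(1-\lambda)J_q$ for $\lambda\in(0,1)$, and we let $\lambda\downarrow0$. This proves \eqref{eq:dual}.

By Markov's inequality, \eqref{eq:upper} and \eqref{eq:dual},
\[
\limsup_{t\to\infty}\frac1t\ln\bP(L^{\hat\pi}_t\le q)\le-J_q,\qquad q\ne q_0 .
\]
For $q>q_0$, \eqref{eq:lower} and the continuity of $J$ at $q$ give the matching lower bound for $\inf_\pi\bP(L^\pi_t<q)$. For $q<q_0$ no lower bound is needed. This proves \eqref{eq:rate} and the second limit in Theorem \ref{th:univ}.
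\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:counter}]
The factor $X_j=(X^1_j,X^2_j)$ is a pair of infinite binary sequences, which we call keys. All digits of all keys, for $j\ge0$, are independent and fair. The map $\phi$ is constant. Independently of the keys and of the past, period $j$ has type $\iota_j=1$ with probability $0.9$ and type $\iota_j=2$ otherwise. Let $n=1$, $U=[-1,1]$ and $G=\ln(3/2)$.

The process $O$ is piecewise constant, and messages are encoded as its jumps. At time $j-\frac12$ it reveals $\iota_j$. At time $j$:
\begin{itemize}
\item $R$ jumps by $\pm\frac12$ according to the first digit of $X^{\iota_j}_{j-1}$;
\item $y$ jumps by $G/2$ if $\iota_j=2$, and stays put otherwise;
\item the key $X_j^{3-\iota_j}$ is revealed;
\item for $i=1,2$, the digitwise sum modulo $2$ of $X^i_j$ and of $X^i_{j-1}$ with its first digit deleted is revealed.
\end{itemize}
The state space is compact, the law of $X_1$ does not depend on $X_0$, and $y^*$ and $Z^\rho_1$ are bounded. So (C1)--(C3) hold.

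Let $t$ be an integer and condition on $\iota_1=\dots=\iota_t=i$. The first digits of $X^i_0,\dots,X^i_{t-1}$ and the revealed sums for the $i$th key are independent and uniform, and they are independent of the other key. Every wealth process is then a martingale, so $Z^\pi_t\le2$ with conditional probability at least $\frac12$. For large $t$, therefore,
\[
\inf_\pi\bP(L^\pi_t\le q)\ge\tfrac12(0.9)^t\quad\text{if }q>0,\qquad
\inf_\pi\bP(L^\pi_t\le q)\ge\tfrac12(0.1)^t\quad\text{if }q>-G/2 .
\]

On the other hand, consider an investor who stays out of the market until the type first changes. The key that governs that period has just been revealed, and at the end of that period the other key is revealed. The sums allow both to be updated from then on. So the investor can gain $G$ in log-wealth in that period and in all later ones. Then $L_t<0$ requires the first $\lfloor t/2\rfloor+1$ periods to be of type 2. Hence
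\[
\inf_\pi\bP(L^\pi_t\le q)\le(0.1)^{t/2}\quad\text{if }q<0 .
\]
The decay rate is thus at most $\ln(10/9)$ for $q>0$, and it lies between $\frac12\ln10$ and $\ln10$ for $-G/2<q<0$. A convex function cannot jump in the interior of its domain.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:diff}]
In case (a), take $\phi(x)=x'$ and $O=(X'-X_0',R,y,[R])$. In case (b), take $\phi$ constant, and let $O$ be built from the frozen prices and benchmark.

Lemma \ref{le:couple} with $\zeta=\zeta''=X$ and Pinsker's inequality give (C1). In case (a), $[R]$ is a functional of $X'$, and (C4) follows from the lemma with $\zeta'=(X',R,y)$ and $\zeta''=X''$. In case (b), apply the lemma to $\zeta=\zeta''=(X,(\ln(S^i/S^i_0))_{i\le n},y)$, with the prices and benchmark of \eqref{eq:diff}.

Without short sales and borrowing, $Z^\rho_1\le1\vee\max_iS^i_1/S^i_0$ for trading at integer times, which gives (C3) in case (b). In case (a), let $\mathcal E$ be the stochastic exponential of $-\int(b^\top(bb^\top)^{-1}(a-r\mathbf 1))^\top dW$. Then $\mathcal EZ^\rho$ is a nonnegative supermartingale. So $\eta(x,c)\le\bP_x(\mathcal E_1<c^{-1/2})+c^{-1/2}\to0$.

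For (C2), let $V(x)=\kappa x^\top\Psi x$ and $V_t=2e^{c(t-1)}V$. By (D), if $\kappa>0$ and $c>0$ are small, then $\bE e^{V(X_0)}<\infty$ and
\[
\partial_tV_t+\mathcal LV_t+\tfrac12|\sigma^\top\nabla V_t|^2\le C,\qquad t\in[0,1].
\]
Hence $\bE_xe^{2V(X_1)}\le\exp(2e^{-c}V(x)+C)$. By Gronwall's inequality, $y^*\le C(1+|x|+W^*)$, where $W^*=\sup_{t\le1}|\int_0^t\Sigma(X_s)\,dW_s|$ has Gaussian tails uniformly in $x$. So $\bE_x\exp(2\delta(y^*)^2)\le\exp(C\delta|x|^2+C)$ for all small $\delta>0$, with $C$ independent of $\delta$. By the Cauchy--Schwarz inequality, (C2) holds with $\psi(x)=\delta|x|^2$ and $\chi(r)=\delta r^2$ when $\delta$ is small enough.

Finally, hold the same risky positions as $\hat\pi$ and pay no costs. This gives a portfolio to which \eqref{eq:PS} applies and whose wealth at integer times is at least that of $\hat\pi$. By Theorem \ref{th:univ}, $J_q\le J^{\rm s}_q<\infty$ for all $q\ne q_0$. Therefore $q_0=-\infty$.
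\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ridge}]
In view of Theorems \ref{th:main} and \ref{th:diff}, it suffices to show that
\[
\limsup_{t\to\infty}\frac1t\ln\bP(L^{\tilde\pi}_t\le q)\le-J^{\rm s}_q .
\]
We begin with a continuous-time form of an identity from online regression \cite{Vov}, cf.\ also \cite{CSW}. Let $w_t=A_t^{-1}B_t$. The quadratic covariation of $B$ is $A-I$, which is of trace class. By It\^o's formula,
\[
d\bigl(\tfrac12B^\top A^{-1}B\bigr)=w^\top dB-\tfrac12w^\top dA\,w+\tfrac12\operatorname{tr}(A^{-1}dA)=d\ln Z^{\tilde\pi}+\tfrac12\,d\ln\det A .
\]
Write $Z^u$ and $L^u$ for the portfolio $u(X_t)$. Since $\ln Z^{\mathsf ew}_t-\frac12|w|^2=w^\top B_t-\frac12w^\top A_tw$, we get
\[
\ln Z^{\tilde\pi}_t=\max_w\bigl(\ln Z_t^{\mathsf ew}-\tfrac12|w|^2\bigr)-\tfrac12\ln\det A_t .
\]
By Hadamard's inequality, $\ln\det A_t\le\sum_j\ln(1+C4^{-j}t)=o(t)$. So, for each $u$ in the span of the $e_j$,
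\begin{equation}\label{eq:ridgeregret}
L^u_t\le L^{\tilde\pi}_t+o(1),
\end{equation}
where the $o(1)$ is deterministic.

Suppose that $t_j\to\infty$ and $t_j^{-1}\ln\bP(L^{\tilde\pi}_{t_j}\le q)\to-\kappa'>-\infty$. Let $\bP^j=\bP(\cdot\,|\,L^{\tilde\pi}_{t_j}\le q)$ and
\[
\nu_j=\frac1{t_j}\int_0^{t_j}\bP^j(X_s\in\cdot)\,ds .
\]
The function $V$ of the preceding proof satisfies $\mathcal LV+\frac12|\sigma^\top\nabla V|^2\le C-\delta|x|^2$ for some $\delta>0$, if $\kappa$ is small. Hence $\bE\exp(\delta\int_0^t|X_s|^2ds)\le Ce^{Ct}$. By Jensen's inequality under $\bP^j$, the $\nu_j$ have bounded second moments. Along a subsequence they converge weakly to some $\nu$ with finite second moment.

Let $\lambda\ge0$, let $f$ be a compactly supported $C^2$-function, and let $u$ be in the span. By It\^o's formula,
\[
\bE\exp\Bigl(-\lambda tL^u_t+f(X_t)-f(X_0)-\int_0^tH\bigl(X_s;\lambda,f,u(X_s)\bigr)\,ds\Bigr)\le1 .
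\]
Restrict the expectation to $\{L^{\tilde\pi}_{t_j}\le q\}$, and use \eqref{eq:ridgeregret} and Jensen's inequality. The function $H(x;\lambda,f,u(x))$ is continuous and grows at most linearly, so in the limit
\[
\int H\bigl(x;\lambda,f,u(x)\bigr)\,\nu(dx)\ge-\lambda q-\kappa' .
\]
The left side is continuous in $u\in L^2(\nu)$, and the span is dense in $L^2(\nu)$. The pointwise minimizer of $H(x;\lambda,f,\cdot)$ grows at most linearly in $x$, so it belongs to $L^2(\nu)$. Thus
\[
\int\min_uH(x;\lambda,f,u)\,\nu(dx)\ge-\lambda q-\kappa'
\]
for all $\lambda$ and $f$. By \eqref{eq:Js}, $\kappa'\ge J^{\rm s}_q$.
\end{proof}

\end{document}
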